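\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\uhp{\mathscr{H}}
\newcommand\cR{\mathcal{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\cH{\mathcal{H}}
\newcommand\cO{\mathcal{O}}
\newcommand\sA{\mathscr{A}}
\newcommand\abcd{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}
\allowdisplaybreaks

\begin{document}

\title[Andrews-Beck $NT$ functions for every modulus]{Dissections and modularity of Andrews-Beck $NT$ functions for every modulus}
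\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beck's statistic $NT(s,m,n)$ is the total number of parts in the partitions of $n$ with rank congruent to $s$ modulo $m$. For prime $m\geq5$, Chen and Zhu split the $m$-dissection of $NT(s,m,n)-NT(m-s,m,n)$ into rank deviations, Appell-Lerch series and a modular part, which they computed for $m=5,7$. We extend their theorem to every modulus, give the modular part in closed form, and do the same for the crank analogue $M_\omega$. We then find an exact formula for $NT(s,m,n)$ itself. As an application, we prove that a linear combination of the $NT(s,m,n)$, on any arithmetic progression, is mock modular or even mixed mock modular if and only if it is a combination of the above differences.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and the main results}
Let $p(n)$ be the number of partitions of $n$. Ramanujan found that $p(5n+4)$, $p(7n+5)$ and $p(11n+6)$ are divisible by $5$, $7$ and $11$ respectively. Dyson's rank, the largest part minus the number of parts, explains the first two congruences, as Atkin and Swinnerton-Dyer \cite{ASD} proved. The crank of Andrews and Garvan \cite{AG} explains all three.

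Write $N(j,n)$ for the number of partitions of $n$ with rank $j$, and $N(a,m,n)$ for the number with rank congruent to $a$ modulo $m$. Bringmann and Ono \cite{BO} related these counts to harmonic Maass forms, and Garvan \cite{Ga19} refined their work for prime moduli. Hickerson and Mortenson \cite{HM} expressed the deviation of $N(a,m,n)$ from its average by Appell-Lerch series and theta functions, for every $m$. We denote the components of this deviation by
$$
D(a,m,k):=\sum_{n\geq0}\left(N(a,m,mn+k)-\frac{p(mn+k)}{m}\right)q^n .
$$

Andrews \cite{An} studied two statistics due to Beck. The first, $NT(s,m,n)$, adds up the numbers of parts of the partitions of $n$ whose rank is $s$ modulo $m$. The second, $M_\omega(s,m,n)$, adds up the numbers of ones of those whose crank is $s$ modulo $m$. Many congruences and identities are known for particular small moduli; see \cite{An,Ch,JLX,Mao22,MX}. Mao \cite{Mao24} connected the differences $NT(s,m,n)-NT(m-s,m,n)$ with mock modular forms. Building on this, Chen and Zhu \cite[Theorem 3.6]{CZ} proved that for a prime $m\geq5$,
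\begin{multline}\label{eq:CZ}
\sum_{n\geq0}\big(NT(s,m,mn+k)-NT(m-s,m,mn+k)\big)q^n\\
=\sum_{r=1}^{m-1}\frac{m-2r}{2m}D(r-s,m,k)+(\text{an explicit Appell-Lerch term})+N_m(s,k),
\end{multline}
where $N_m(s,k)$ times a generalized eta-quotient is a modular function on $\Gamma_1(m)$. They identified $N_5(s,k)$ and $N_7(s,k)$ by computer, using the valence formula.

This theorem has three limitations: the modulus is a prime, the modular part is not determined, and only differences are treated. We deal with all three.
\begin{itemize}
\item We prove \eqref{eq:CZ} for \emph{every} $m\geq2$, with a \emph{closed formula} for $N_m(s,k)$. It is a sum of $O(m)$ terms built from infinite products, Eisenstein series of weight $5$ and the series $\sum_n p(mn+j)q^n$. It has weight $3/2$ on $\Gamma_1(m^*)$, where
$$
m^*:=\frac{24m}{(24,m^2-1)},
$$
so that $m^*=m$ when $(m,6)=1$. See Theorem \ref{mainN}, and Theorem \ref{mainM} for $M_\omega$.
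\item We give an exact formula for the individual functions $NT(s,m,n)$. See Theorem \ref{thm:single}.
\item We show that the differences are the largest family for which a theorem like \eqref{eq:CZ} can hold. On any arithmetic progression, the generating function of $\sum_sC(s)NT(s,m,n)$ is a polynomial in modular forms, mock theta functions, $E_2$ and powers of $q$ if and only if $C(-s)=-C(s)$ for all $s$. See Theorem \ref{thm:sharp}.
\end{itemize}
We do not claim that the level $m^*$ is always minimal, and we prove the last result only for $NT$, not for $M_\omega$.

\subsection{The individual $NT$ functions}
Let $NT(j,n)$ be the total number of parts in the partitions of $n$ with rank exactly $j$. Mao \cite{Mao26} recently determined its asymptotic behavior. Theorem \ref{thm:single} states that
\begin{equation}\label{eq:introsingle}
2NT(j,n)=-jN(j,n)+\sum_{a,b\geq1}\big(N(j-a,n-ab)+N(j+a,n-ab)\big)+\varphi(j,n),
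\end{equation}
where $\varphi(j,n)$ is an explicit signed count of lattice points and $\sum_j|\varphi(j,n)|=O(n^{1/2+\varepsilon})$. This has the shape of the ``sum of tails'' identities of \cite{AJO}.

The middle term comes from a Lambert series of the same kind as $\sum q^n/(1-q^n)$. The failure of such series to be modular was described by Wigert \cite{Wi}; see also \cite{BC,DK}. To prove Theorem \ref{thm:sharp} we show that this failure cannot cancel on any progression.

\subsection{Organization of the paper and notations}
Section \ref{sec:mod} constructs the modular forms we need and proves a residue formula for Appell-Lerch series. Section \ref{sec:gen} proves the dissection theorems. As in \cite{ASD} and \cite{HM}, we work there with $q$-difference equations instead of nonholomorphic completions. Section \ref{sec:single} treats the individual functions, and Section \ref{sec:ex} contains examples.

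We write $e(x)=e^{2\pi ix}$, $q=e(\tau)$ with $\tau$ in the upper half plane $\uhp$, and $w=e(u)$. Powers mean $q^x=e(x\tau)$ and $w^x=e(xu)$. We use the standard symbols $(a_1,\dots,a_r;q)_\infty$, $\eta(\tau)=q^{1/24}(q;q)_\infty$ and $E_2(\tau)=1-24\sum_{n\geq1}nq^n/(1-q^n)$, and we put $\chi_{12}=\left(\frac{12}{\cdot}\right)$. The coefficient of $(2\pi iu)^j$ in the Laurent expansion of $X(u)$ at $u=0$ is $\langle X\rangle_j$.

Throughout, $m\geq2$, $g=(m,6)$, $s_m=(m^2-1)/24$ and $\ell\in\{1,3\}$. Thus $m^*=gm$ for odd $m$ and $m^*=4gm$ for even $m$. Finally,
$$
P_j:=\sum_{n\equiv j\ (\mathrm{mod}\ m)}p(n)q^{\frac{24n-1}{24m}},\qquad\text{so that}\qquad\sum_{j\bmod m}P_j=\frac1{\eta(\tau/m)}.
$$

\section{Modularity}\label{sec:mod}
\subsection{Klein forms and Eisenstein series}
Let
$$
\Theta(u):=(w^{1/2}-w^{-1/2})\frac{(wq^m,w^{-1}q^m;q^m)_\infty}{(q^m;q^m)_\infty^2}.
$$
This is the odd Jacobi theta function at $m\tau$, normalized so that
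\begin{equation}\label{eq:ThetaTaylor}
\Theta(u)=2\pi iu\left(1+\tfrac1{24}E_2(m\tau)(2\pi iu)^2+O(u^4)\right).
\end{equation}
It satisfies $\Theta(u+1)=-\Theta(u)$ and $\Theta(u+m\tau)=-q^{-m/2}w^{-1}\Theta(u)$. For $x,y\in\Q$ put
$$
K(x,y):=q^{\frac{x^2}{2m}}\Theta(-x\tau-y)=e(-y/2)\,q^{\frac{x(x-m)}{2m}}\frac{(e(y)q^x,e(-y)q^{m-x};q^m)_\infty}{(q^m;q^m)_\infty^2}.
$$
Then
\begin{equation}\label{eq:Kper}
K(x,y+1)=-K(x,y),\qquad K(x+m,y)=-e(-y)K(x,y).
\end{equation}
The function $\mathfrak k(x,y):=e\left(\frac{xy}{2m}\right)K(x,y)$ is a Klein form \cite[Chapter 2]{KL}. The modular transformation of the theta function gives
\begin{equation}\label{eq:Klein}
\mathfrak k(x,y)\big|_{-1}\gamma=\mathfrak k\big((x,y)\gamma\big),\qquad\gamma\in\Gamma_0(m).
\end{equation}

For $\lambda,x\in\Q$ and $y\in\frac1{2\ell}\Z$ define
\begin{equation}\label{eq:Zdef}
Z_{\ell,\lambda}(x,y):=-\frac{m}{(2\pi i)^{\ell+2}}\sum_{\substack{\nu\in x+2m\Z,\ \mu\in y+\Z\\(\nu,\mu)\neq(0,0)}}\frac{e(-\lambda\mu)K(\nu,\mu)^\ell}{(\nu\tau+\mu)^{\ell+2}}.
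\end{equation}
By \eqref{eq:Kper} this is $K(x,y)^\ell$ times an absolutely convergent Eisenstein series of weight $\ell+2$. It is therefore holomorphic on $\uhp$ and meromorphic at the cusps. The Lipschitz summation formula gives
\begin{equation}\label{eq:Zq}
Z_{\ell,\lambda}(x,y)=\frac{m\,e(-\lambda y)}{(\ell+1)!}K(x,y)^\ell\sum_{\substack{\nu\in x+2m\Z,\ r\in\lambda+\frac12+\Z\\ \nu r>0}}\sgn(r)\,r^{\ell+1}e(ry)\,q^{\nu r}
\end{equation}
if $x\notin2m\Z$. The same formula holds if $x\in m\Z$ and $y\in\Z$, when both sides vanish. No other case occurs in our theorems.

\begin{lemma}\label{lem:Z}
Let $\delta$ be a positive common divisor of $g$ and $2\ell$. Let $x\in\frac1\delta\Z$, and let $\lambda=h/2m$ with $h$ odd. Then
$$
W_{\ell,\lambda,\delta}(x):=\frac1\delta\sum_{j=0}^{\delta-1}\Big(Z_{\ell,\lambda}(x,j/\delta)-Z_{\ell,\lambda}(x+m,j/\delta)\Big)
$$
is a weakly holomorphic modular form of weight $2$ on $\Gamma(m^*)$. If $m$ is even, so is each $Z_{\ell,\lambda}(x,j/\delta)$.
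\end{lemma}
\begin{proof}
Put $(V,Y)=(\delta\nu,\delta\mu)\in\Z^2$. The summand in \eqref{eq:Zdef} equals
$$
e\left(-\frac{Y(h+\ell V/\delta)}{2m\delta}\right)\frac{\mathfrak k(\nu,\mu)^\ell}{(\nu\tau+\mu)^{\ell+2}}.
$$
By \eqref{eq:Klein}, it suffices to show that the range of summation and the numerical coefficients are invariant under $(V,Y)\mapsto(V,Y)\gamma$ for $\gamma\in\Gamma(m^*)$. If $m$ is even, both depend only on $(V,Y)$ modulo $4m\delta$, which divides $m^*$.

If $m$ is odd, then $m\delta$ and $\ell/\delta$ are odd integers. The sum defining $W_{\ell,\lambda,\delta}(x)$ runs over $V\equiv\delta x\pmod{m\delta}$ and all $Y$, with the extra sign $(-1)^{V-\delta x}$. For odd $n$, the function $(-1)^ae(-a/2n)$ of $a\in\Z$ has period $n$. Hence the coefficient is $(-1)^{V+Y+VY}$ times a function of $(V,Y)$ modulo $m\delta$. The first factor is invariant under $\mathrm{SL}_2(\Z)$, and $m\delta\mid m^*$.
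\end{proof}

\begin{lemma}\label{lem:P}
Each $\eta(m\tau)P_j$ is a weakly holomorphic modular function on $\Gamma(m^*)$.
\end{lemma}
\begin{proof}
Let $F(\tau)=\eta(m\tau)/\eta(\tau/m)$ and $n=m^*/m$. Since $24\mid n(m^2-1)$, the standard criterion for eta-quotients \cite[Theorem 1.64]{On} shows that $F(m^*\tau)=\eta(nm^2\tau)/\eta(n\tau)$ is invariant under $\Gamma_0(n^2m^2)$. So $F$ is invariant under $\Gamma(m^*)$. As this subgroup is normal, the same holds for the integer translates of $F$.

The $m$ summands of $F=\sum_j\eta(m\tau)P_j$ are eigenfunctions of $\tau\mapsto\tau+1$ with distinct eigenvalues. Each is therefore a linear combination of these translates.
\end{proof}

\subsection{Appell-Lerch series}
We consider series of the form
\begin{equation}\label{eq:X}
X(u)=\sum_{\nu\in v+\Z}a_\nu\,q^{\frac{\ell\nu^2}{2m}}\frac{(wq^\nu)^\lambda}{1-(wq^\nu)^\delta}.
\end{equation}
Here $\delta\mid2\ell$, the numbers $v$ and $\lambda$ are rational, $0<\lambda<\delta$, and the coefficients $a_\nu=a_{\nu+2m}$ do not depend on $u$. We attach three objects to such a series. First, let
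$$
t_X(r):=\sum_{\nu\in v+\Z}a_\nu\,q^{\frac{\ell\nu^2}{2m}+r\nu}\quad\text{for }r\in\lambda+\delta\Z,
$$
and $t_X(r):=0$ for other $r$. Second, using \eqref{eq:ThetaTaylor}, let
\begin{equation}\label{eq:partial}
\partial_\ell X:=m\langle X\Theta^\ell\rangle_{\ell+1}=m\langle X\rangle_1+\frac{\ell m}{24}E_2(m\tau)\langle X\rangle_{-1}.
\end{equation}
Third, let
$$
Z(X):=\frac1\delta\sum_{\nu\in(v+\Z)/2m\Z}\ \sum_{j=0}^{\delta-1}a_\nu Z_{\ell,\lambda}(\nu,j/\delta).
$$

\begin{prop}\label{prop:res}
Let $X_1$, $X_2$ be series of the form \eqref{eq:X}, possibly zero, with the same $\ell$ and with $\lambda_1\equiv\lambda_2\pmod 1$. If $t_{X_1}=t_{X_2}$, then
$$
\partial_\ell X_1-\partial_\ell X_2=Z(X_1)-Z(X_2).
$$
\end{prop}
\begin{proof}
We have $(y^{\lambda-2\ell}-y^\lambda)/(1-y^\delta)=\sum y^r$, the sum being over $r\in\lambda+\delta\Z$ with $-2\ell<r<0$. Shifting $\nu$ by $2m$ in \eqref{eq:X} therefore gives
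$$
X(u+2m\tau)=q^{2\ell m}w^{2\ell}\Big(X(u)+\sum_{-2\ell<r<0}t_X(r)w^r\Big).
$$
Hence $\Psi:=(X_1-X_2)\Theta^\ell$ satisfies $\Psi(u+2m\tau)=\Psi(u)$ and $\Psi(u+1)=-e(\lambda_1)\Psi(u)$. Thus $|\Psi|$ is doubly periodic, and it is bounded on the boundaries of a suitable sequence of expanding parallelograms. It follows that the residues of $\Psi(u)/(2\pi iu)^{\ell+2}$ add up to zero.

We take residues in the variable $2\pi iu$. The residue at $0$ is $\langle\Psi\rangle_{\ell+1}$. The poles of $X\Theta^\ell$ are simple and lie among the points $u=-\nu\tau-\mu$ with $\mu\in\frac1\delta\Z$. The residue at such a point is $-\delta^{-1}a_\nu e(-\lambda\mu)K(\nu,\mu)^\ell$. Since $\ell+2$ is odd, comparison with \eqref{eq:Zdef} proves the formula.
\end{proof}

\section{Generating functions}\label{sec:gen}
\subsection{Mock modular part of $NT$}
Let $\cR_3=\cR=\sum N(j,n)z^jq^n$ be the rank generating function. Let
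$$
\cR_1=\sum M(j,n)z^jq^n=\frac{(q;q)_\infty}{(zq,q/z;q)_\infty}
$$
be the crank generating function, and define $D_C(a,m,k)$ like $D(a,m,k)$ with $M(j,n)$ in place of $N(j,n)$. We recall from \cite{Ga88} that
\begin{equation}\label{eq:Rl}
\cR_\ell(z;q)=\frac{1-z}{(q;q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{n(\ell n+1)/2}}{1-zq^n}.
\end{equation}

We also use the known relations (cf.\ \cite{Ch,Mao26})
\begin{equation}\label{eq:conj}
NT(j,n)-NT(-j,n)=-jN(j,n),\qquad M_\omega(j,n)-M_\omega(-j,n)=-jM(j,n),
\end{equation}
where $M_\omega(j,n)$ refers to crank exactly $j$. The first follows by conjugating partitions. For the second, the partitions with exactly $r\geq1$ ones have crank generating function $(q/z)^r/\big((q^2;q)_{r-1}(zq^{r+1};q)_\infty\big)$. The $q$-binomial theorem then gives
$$
\sum_{j,n}M_\omega(j,n)z^jq^n=\frac{\partial}{\partial x}\bigg|_{x=1}\frac{(1-q)(xq^2;q)_\infty}{(zq,xq/z;q)_\infty}.
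$$
Subtracting the same expression at $1/z$ leaves $-z\frac{\partial}{\partial z}\cR_1$.

In the rest of this section $0\leq k<m$ and $\kappa:=\frac{24k-1}{24m}$. For $0\leq s<m$ put
$$
B_{\ell,s,k}(u):=\sum_{\nu\in\Z}(-1)^\nu P_{k-\nu s-\nu(\ell\nu+1)/2}\;q^{\frac{\ell\nu^2}{2m}}\frac{(wq^\nu)^{\frac{2s+1}{2m}}}{1-wq^\nu}.
$$
This has the form \eqref{eq:X} with $\delta=1$, and
\begin{equation}\label{eq:Tl}
T_\ell(s,k):=Z(B_{\ell,s,k})=\sum_{\nu=0}^{2m-1}(-1)^\nu P_{k-\nu s-\nu(\ell\nu+1)/2}\;Z_{\ell,\frac{2s+1}{2m}}(\nu,0).
\end{equation}
The next lemma is a dissected version of \cite[Lemmas 2.1 and 2.2]{Mao24} and \cite[Lemma 3.1]{CZ}.

\begin{lemma}\label{lem:B}
For $0<s<m$,
\begin{multline*}
\sum_{n\geq0}\big(NT(s,m,mn+k)-NT(m-s,m,mn+k)\big)q^n\\
=\sum_{r=1}^{m-1}\frac{m-2r}{2m}D(r-s,m,k)+q^{-\kappa}\big(\partial_3B_{3,s-1,k}-\partial_3B_{3,s,k}\big).
\end{multline*}
The same holds with $NT$, $D$ and $\ell=3$ replaced by $M_\omega$, $D_C$ and $\ell=1$.
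\end{lemma}
\begin{proof}
The two cases are proved identically, so let $B_s=B_{3,s,k}$. In \eqref{eq:Rl} replace $q$ by $q^{1/m}$, put $z=w^{1/m}$, and multiply by $q^{-1/24m}z^{1/2}/(1-z)$. Use $1/(1-y)=\sum_{s=0}^{m-1}y^s/(1-y^m)$ on both sides. Separating the eigencomponents of $u\mapsto u+1$ and $\tau\mapsto\tau+1$ gives
$$
q^{-\kappa}B_s(u)=\sum_{n\geq0}\sum_jN(j,mn+k)\,q^n\,\frac{w^{(j+[s-j]+1/2)/m}}{1-w},
$$
where $[\,\cdot\,]$ is the least nonnegative residue modulo $m$. In particular $\langle B_s\rangle_{-1}=-P_k$ does not depend on $s$, and
$$
q^{-\kappa}\big(w^{\frac1{2m}}B_{s-1}-w^{-\frac1{2m}}B_s\big)=-\sum_{n\geq0}\ \sum_{j\equiv s\ (\mathrm{mod}\ m)}N(j,mn+k)w^{j/m}q^n.
$$
Apply $m\langle\,\cdot\,\rangle_1$. By \eqref{eq:conj}, the right side becomes the generating function in the lemma. The left side becomes
$$
q^{-\kappa}\left(\partial_3B_{s-1}-\partial_3B_s+\tfrac12\langle B_{s-1}+B_s\rangle_0\right).
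$$
Now $\langle w^x/(1-w)\rangle_0=\frac12-x$ and $\sum_jjN(j,n)=0$. So the last term counts a partition of rank $j$ with weight $\frac{m-2r}{2m}$ if $r=[s-j]\neq0$, and with weight $0$ otherwise. Since $N(j,n)=N(-j,n)$ and $\sum_{r=1}^{m-1}(m-2r)=0$, this gives the sum of rank deviations.
\end{proof}

We now define the mock modular part. For $0\leq s<m$ let
$$
\cH(s,k):=\{h\in\Z\colon h\equiv2s+1\ (\mathrm{mod}\ 2m),\ \ h^2\equiv1-24k\ (\mathrm{mod}\ 24m)\}.
$$
If this set is empty, put $\Lambda_{s,k}:=0$, $\cL(s,k):=0$ and $\cT(s,k):=T_3(s,k)$.

Otherwise let $h$ be its least positive element, which is prime to $6$. Define $\epsilon=\pm1$ by $\epsilon\equiv mh\pmod3$ if $3\nmid m$, and by $\epsilon=1$ if $3\mid m$. Define $v$ and $\lambda$ by
$$
v:=\frac{\epsilon m-h}{6},\qquad\lambda\equiv\frac h{2m}\pmod g,\qquad0<\lambda<g.
$$
The denominator of $v$ is exactly $g$. Writing $\nu=v+mn$, we put
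\begin{align}
\Lambda_{s,k}(u)&:=\frac{\chi_{12}(h)}{\eta(m\tau)}\sum_{n\in\Z}(-1)^nq^{\frac{3\nu^2}{2m}}\frac{(wq^\nu)^\lambda}{1-(wq^\nu)^g},\notag\\
\cL(s,k)&:=\partial_3\Lambda_{s,k}=\frac{m\chi_{12}(h)}{\eta(m\tau)}\sum_{n\in\Z}(-1)^nq^{\frac{3\nu^2}{2m}+\lambda\nu}\,\frac{\lambda+(g-\lambda)q^{g\nu}}{(1-q^{g\nu})^2},\label{eq:L}\\
\cT(s,k)&:=Z(B_{3,s,k})-Z(\Lambda_{s,k})=T_3(s,k)-\frac{\chi_{12}(h)}{\eta(m\tau)}W_{3,\lambda,g}(v).\label{eq:T}
\end{align}
A term with $\nu=0$ can occur only if $g=1$ and $\lambda=\frac12$. By \eqref{eq:partial}, the last fraction in \eqref{eq:L} is then to be read as $\frac1{24}-\frac18E_2(m\tau)$ in that term.

\begin{lemma}\label{lem:t}
We have $t_{B_{1,s,k}}=0$ and $t_{B_{3,s,k}}=t_{\Lambda_{s,k}}$. All exponents of $q$ in $\cL(s,k)$ lie in $\kappa+\Z$.
\end{lemma}
\begin{proof}
For odd $j$, the triple product identity gives
\begin{equation}\label{eq:Euler}
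\sum_{n\in\Z}(-1)^nq^{n(n+j)/2}=0,\qquad\sum_{n\in\Z}(-1)^nq^{(6n+j)^2/24}=\chi_{12}(j)\eta(\tau).
\end{equation}
Let $j\equiv2s+1\pmod{2m}$. Then $t_{B_{\ell,s,k}}(j/2m)$ consists of the terms of
$$
\frac1{\eta(\tau/m)}\sum_{\nu\in\Z}(-1)^\nu q^{\nu(\ell\nu+j)/2m}
$$
whose exponents lie in $\kappa+\Z$. By \eqref{eq:Euler} it vanishes for $\ell=1$. For $\ell=3$ it equals $\chi_{12}(j)q^{-j^2/24m}$ if $j\in\cH(s,k)$, and it vanishes otherwise. This settles the case where $\cH(s,k)$ is empty.

In the other case write $j=h+2ma$. Then $j\in\cH(s,k)$ if and only if $6\mid a(h+ma)$. When $3\nmid j$, this is equivalent to $g\mid a$, as one sees by working modulo $2$ and modulo $3$. When $3\mid j$, we have $\chi_{12}(j)=0$. Thus $t_{B_{3,s,k}}(j/2m)$ equals $\chi_{12}(j)q^{-j^2/24m}$ if $g\mid a$, and $0$ otherwise.

By definition, $t_{\Lambda_{s,k}}(j/2m)$ also vanishes unless $g\mid a$. For $\nu=v+mn$ we have
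\begin{equation}\label{eq:square}
\frac{3\nu^2+j\nu}{2m}=\frac{m(6n+\epsilon+2a)^2}{24}-\frac{j^2}{24m}.
\end{equation}
So if $g\mid a$, then \eqref{eq:Euler} gives $t_{\Lambda_{s,k}}(j/2m)=\chi_{12}(h)\chi_{12}(\epsilon+2a)q^{-j^2/24m}$. In this case $(mh-\epsilon)a\equiv0\pmod6$, and therefore
$$
\chi_{12}(h)\chi_{12}(j)=\chi_{12}(1+2mha)=\chi_{12}(1+2\epsilon a)=\chi_{12}(\epsilon+2a).
$$
This proves $t_{B_{3,s,k}}=t_{\Lambda_{s,k}}$. The last assertion follows from \eqref{eq:square} with $a=0$, because $g\nu\in\Z$ and $-h^2/24m\equiv\kappa\pmod1$.
\end{proof}

\subsection{The main theorems}
\begin{theorem}\label{mainN}
Let $m\geq2$ be any integer, $0<s<m$, $0\leq k<m$ and $\kappa=\frac{24k-1}{24m}$. Then
\begin{multline*}
\sum_{n\geq0}\big(NT(s,m,mn+k)-NT(m-s,m,mn+k)\big)q^n\\
=\sum_{r=1}^{m-1}\frac{m-2r}{2m}D(r-s,m,k)+q^{-\kappa}\big(\cL(s-1,k)-\cL(s,k)\big)+N_m(s,k),
\end{multline*}
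where $\cL$ is the Appell-Lerch series \eqref{eq:L}, and
$$
N_m(s,k)=q^{-\kappa}\big(\cT(s-1,k)-\cT(s,k)\big)
$$
is given explicitly by \eqref{eq:Zq}, \eqref{eq:Tl} and \eqref{eq:T}. The function $f=q^\kappa\eta(m\tau)N_m(s,k)$ is a weakly holomorphic modular form of weight $2$, and
\begin{equation}\label{eq:mult}
f\left(\frac{a\tau+b}{c\tau+d}\right)=e\left(\frac{b(k+s_m)}m\right)(c\tau+d)^2f(\tau)\qquad\text{for }\abcd\in\Gamma_1(m^*).
\end{equation}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:t} and Proposition \ref{prop:res},
\begin{equation}\label{eq:key}
\partial_3B_{3,s,k}=\cL(s,k)+\cT(s,k)\qquad(0\leq s<m).
\end{equation}
Inserting this in Lemma \ref{lem:B} proves the identity.

By Lemmas \ref{lem:Z} and \ref{lem:P}, $\eta(m\tau)\cT(s,k)$ is weakly holomorphic of weight $2$ on $\Gamma(m^*)$. Here, when $m$ is odd, we pair the terms $\nu$ and $\nu+m$ of \eqref{eq:Tl}, which contain the same $P_j$ with opposite signs.

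By \eqref{eq:key} and Lemma \ref{lem:t}, all exponents of $q$ in $f$ are congruent to $\kappa+\frac m{24}=\frac{k+s_m}m$ modulo $1$. If $\abcd\in\Gamma_1(m^*)$, then $\abcd\left(\begin{smallmatrix}1&-b\\0&1\end{smallmatrix}\right)\in\Gamma(m^*)$, and \eqref{eq:mult} follows.
\end{proof}

\begin{theorem}\label{mainM}
With the same notation,
\begin{multline*}
\sum_{n\geq0}\big(M_\omega(s,m,mn+k)-M_\omega(m-s,m,mn+k)\big)q^n\\
=\sum_{r=1}^{m-1}\frac{m-2r}{2m}D_C(r-s,m,k)+M_m(s,k),
\end{multline*}
where $M_m(s,k)=q^{-\kappa}\big(T_1(s-1,k)-T_1(s,k)\big)$. The function $f=q^\kappa\eta(m\tau)M_m(s,k)$ is weakly holomorphic and satisfies \eqref{eq:mult}.
\end{theorem}
\begin{proof}
Lemma \ref{lem:t} and Proposition \ref{prop:res} with $X_2=0$ give $\partial_1B_{1,s,k}=T_1(s,k)$. The preceding proof applies with this in place of \eqref{eq:key}.
\end{proof}

Any other progression $m'n+k$ is reached by applying these theorems with modulus $mm'$ and adding.

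\begin{remark}
We explain how \cite[Theorems 3.6 and 3.7]{CZ} are recovered. Let $(m,6)=1$. Then $\cH(s,k)\neq\emptyset$ exactly when $6k+s^2+s\equiv0\pmod m$. In that case $v$ is an integer with $2s+6v+1\equiv0\pmod m$, and $\chi_{12}(h)=(-1)^v\chi_{12}(m)$. After shifting $n$ we may take $0\leq v<m$, and then $\lambda=j+\frac12-\frac{3v}m$ with $0\leq j\leq3$. Changing $j$ to $1$ alters $\Lambda_{s,k}$ by series of the form \eqref{eq:Euler}. In the notation of \cite{CZ}, this gives $q^{-\kappa}\cL(s,k)=\chi_{12}(m)q^{c(k,v)}L_m(v)$, the correction $l_m(v)$ coming from $j=0,3$. So for prime $m$ our $N_m(s,k)$ is theirs.

The normalized function considered in \cite{CZ} is
$$
K(1,0)^2\left(\frac{K(\frac{m-1}2,0)}{K(\frac{m-3}2,0)}\right)^{k+s_m+1}f,
$$
and it has integral exponents. For integers $\nu,\mu$, the product $(-1)^{\nu+\mu+\nu\mu}\mathfrak k(\nu,\mu)$ depends only on $(\nu,\mu)$ modulo $m$. Hence $K(\nu,0)$ has weight $-1$ on $\Gamma(m)$ by \eqref{eq:Klein}. The normalized function is therefore a modular function on $\Gamma_1(m)$ for every $m$ prime to $6$.
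\end{remark}

\section{The individual $NT$ functions}\label{sec:single}
\subsection{An exact formula}
Define
\begin{align*}
\cE(z;q)&:=\sum_{a,b\geq1}(z^a+z^{-a})q^{ab},\\
\phi_j&:=\sum_{r\geq1}\ \sum_{0<h<6r}\chi_{12}(h)\,q^{\frac{r(2j+1+h)}2-\frac{h^2-1}{24}}\qquad(j\geq0),\\
\Phi(z;q)&:=\sum_{j\geq0}\phi_j\cdot\big(z^j+z^{-j}-z^{j+1}-z^{-j-1}\big)=:\sum_{j,n}\varphi(j,n)z^jq^n.
\end{align*}
If $(j,r,h)$ contributes to $q^n$, then $h^2<24n$ and $r$ divides $n+\frac{h^2-1}{24}$. Hence $\sum_j|\varphi(j,n)|=O(n^{1/2+\varepsilon})$.

\begin{theorem}\label{thm:single}
We have
$$
2\sum_{j,n}NT(j,n)z^jq^n=-z\frac{\partial}{\partial z}\cR(z;q)+\cE(z;q)\cR(z;q)+\Phi(z;q).
$$
Equivalently, \eqref{eq:introsingle} holds. In particular, for all $m$ and $s$,
\begin{multline*}
NT(s,m,n)+NT(m-s,m,n)\\
=\sum_{a,b\geq1}\big(N(s-a,m,n-ab)+N(s+a,m,n-ab)\big)+\sum_{j\equiv s\ (\mathrm{mod}\ m)}\varphi(j,n).
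\end{multline*}
\end{theorem}
Together with Theorem \ref{mainN}, this gives $NT(s,m,mn+k)$ itself.

\begin{proof}
Let $F(a,b)=\sum_\pi a^{l(\pi)}b^{\sharp(\pi)}q^{|\pi|}$, where $l(\pi)$ is the largest part of the partition $\pi$ and $\sharp(\pi)$ is its number of parts. Sorting by the Durfee square shows that
$$
G(a,b):=(aq,bq;q)_\infty F(a,b)=\sum_{n\geq0}(ab)^nq^{n^2}(aq^{n+1},bq^{n+1};q)_\infty,
$$
which is entire and symmetric in $a,b$. The function
$$
F_0(a,b):=\frac{F(a,b)}{(1-a)(1-b)}=\sum_{j,n\geq0}\genfrac{[}{]}{0pt}{}{j+n}{n}_qa^jb^n
$$
satisfies $(1-b)F_0(a,b)=1+aF_0(a,bq)$, by the $q$-Pascal rule. That is, $G(a,b)=aG(a,bq)+(a,bq;q)_\infty$. Evaluating $G(a,b/q)$ by this relation and by its mirror image, we obtain
\begin{equation}\label{eq:Gfe}
aG(a,b)+(a,b;q)_\infty=\frac bq\,G(aq,b/q)+(aq,b/q;q)_\infty.
\end{equation}

We suppress the argument $q$ and set
$$
S(z):=\frac{\partial}{\partial x}\bigg|_{x=1}F(xz,x/z)=2\sum_{j,n}NT(j,n)z^jq^n+z\cR'(z),\qquad\psi(z):=\frac{S(z)-\cE(z)\cR(z)}{1-z}.
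$$
Logarithmic differentiation gives
$$
\frac{\partial}{\partial x}\bigg|_{x=1}G(xz,x/z)=(z,q/z;q)_\infty\psi(z),\qquad
\frac{\partial}{\partial x}\bigg|_{x=1}\frac{(xz,x/z;q)_\infty}{x}=-(z,1/z;q)_\infty\cE(z).
$$
Put $(a,b)=(xz,x/z)$ in \eqref{eq:Gfe}, divide by $x$ and differentiate at $x=1$. After cancelling $(z,q/z;q)_\infty$ we find
\begin{equation}\label{eq:psife}
\psi(zq)+qz^3\psi(z)=qz(z-1)\cE(z)+(zq-1)\cE(zq).
\end{equation}

Since $F(1,b)=1/(bq;q)_\infty$, we have $S(1)=\cE(1)\cR(1)$. So $\psi(z)=\sum_{j\in\Z}\psi_jz^j$ is holomorphic for $|q|<|z|<|q|^{-1}$, and the $\psi_j$ are bounded. For $j\geq0$, compare the coefficients of $z^{j+3}$ in \eqref{eq:psife} on $1<|z|<|q|^{-1}$. This gives
$$
\psi_j=\frac{q^{j+1}}{1-q^{j+1}}-\frac{q^{j+2}}{1-q^{j+3}}-q^{j+2}\psi_{j+3}.
$$
This recurrence has at most one bounded solution. The bounded sequence $\phi_j$ satisfies it: the terms $h=1$ and $h=5$ give the two fractions, and $(r,h)\mapsto(r+1,h+6)$ identifies $-q^{j+2}\phi_{j+3}$ with the remaining terms. Hence $\psi_j=\phi_j$ for $j\geq0$.

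Finally, $S$, $\cE$ and $\cR$ are invariant under $z\mapsto1/z$, so $\psi_{-j-1}=-\psi_j$. Therefore $(1-z)\psi(z)=\Phi(z;q)$.
\end{proof}

\subsection{Behavior at cusps}
Following \cite{Za}, a \emph{mock theta function} of weight $r\in\{\frac12,\frac32\}$ is a holomorphic function $f$ on $\uhp$ with the following property. For some linear combination $\vartheta$ of unary theta series of weight $2-r$, the function
\begin{equation}\label{eq:mock}
\widehat f(\tau)=f(\tau)+\int_{-\bar\tau}^{i\infty}\frac{\vartheta(z)\,dz}{(-i(z+\tau))^{r}}
\end{equation}
has weight $r$ on a congruence subgroup and grows at most exponentially at the cusps.

Let $\sA$ be the $\C$-algebra generated by the mock theta functions, the weakly holomorphic modular forms of weights in $\frac12\Z$ on congruence subgroups, the rational powers of $q$, and the functions $E_2(a\tau+b)$ with $a\in\Q_{>0}$, $b\in\Q$. It is stable under the substitutions $\tau\mapsto a\tau+b$, and hence under restriction of a power series to an arithmetic progression.

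We approach a cusp $x\in\Q$ along $\tau=x+it/2\pi$, so that $q=e(x)e^{-t}$. Let $\cO$ be the ring of germs $H(t)$ which, for some $\varepsilon>0$ and some $A$, are holomorphic and $O(|t|^{-A})$ on the sector $0<|t|<\varepsilon$, $|\arg t|<\frac\pi2+\varepsilon$.

\begin{lemma}\label{lem:tame}
Let $f\in\sA$, $x\in\Q$ and $A>0$. There are finitely many real $\lambda$ and $H_\lambda\in\cO$ such that
$$
f(x+it/2\pi)=\sum_\lambda e^{\lambda/t}H_\lambda(t)+O(e^{-A/t})\qquad(t\to0^+).
$$
\end{lemma}
\begin{proof}
Since $A$ is arbitrary, the property is preserved by sums and products. It is clear for powers of $q$. For modular forms and $E_2$ it follows from the Fourier expansion at $x$.

Let $f$ be a mock theta function, and choose $\gamma\in\mathrm{SL}_2(\Z)$ with $\gamma x=i\infty$. Split the integral in \eqref{eq:mock} at $-x$, so that $f+\int_{-x}^{i\infty}=\widehat f-\int_{-\bar\tau}^{-x}$. The left side is holomorphic. By the modularity of $\widehat f$ and $\vartheta$, the right side is $t^{-r}$ times a periodic function of $\gamma\tau$ of at most exponential growth. Both sides are therefore $t^{-r}$ times a Laurent series in some $e^{-c/t}$, $c>0$, with finite principal part.

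It remains to consider $\int_0^\infty\vartheta(-x+iy)(y+t/2\pi)^{-r}dy$. If $r=\frac12$, then $\vartheta$ is a cusp form. If $r=\frac32$, then $\vartheta(-x+iy)=O(1+y^{-1/2})$. In both cases the integral is holomorphic and $O(|t|^{-1})$ for $|t|<1$, $|\arg t|<\frac{3\pi}4$. So it lies in $\cO$.
\end{proof}

By an \emph{even Lambert series} we mean a function $Y(t)=\sum_{a,b\geq1}\psi(a,b)e^{-abt}$, where $\psi$ is a function on some $(\Z/N\Z)^2$ with $\psi(-a,-b)=\psi(a,b)$. These series form a vector space. It contains $\cE(\zeta;e(x)e^{-t})$ for every root of unity $\zeta$ and every $x\in\Q$.

\begin{lemma}\label{lem:Lambert}
Suppose that a finite sum satisfies
$$
\sum_\lambda e^{\lambda/t}\big(Y_\lambda(t)-H_\lambda(t)\big)=O(t^{-A}e^{\lambda_0/t})\qquad(t\to0^+),
$$
where the $Y_\lambda$ are even Lambert series and $H_\lambda\in\cO$. Then $Y_\lambda=H_\lambda=0$ for all $\lambda>\lambda_0$.
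\end{lemma}
\begin{proof}
By descending induction on $\lambda$, it suffices to show that $Y-H=O(e^{-c/t})$ with $c>0$ implies $Y=H=0$.

We use the following uniqueness principle. A function vanishes if it is holomorphic and $O(|t|^{-A})$ near the vertex of a sector of opening $\theta>\pi$, and is $O(e^{-c/|t|})$ on an interior ray. Indeed, multiply it by $t^A$ and use $t^{-\pi/\theta}$ as the variable. The result is bounded on a half plane and decays faster than any exponential on an interior ray, so it is zero by the Phragm\'en-Lindel\"of theorem.

Next we derive a formula of Wigert's type. Write $\psi(a,b)=\sum_{j,n\bmod N}\widehat\psi(j,n)e\big(\frac{aj+bn}N\big)$ and $\omega=(2\pi/N)^2$, and put
$$
L(s)=\sum_{a,b\geq1}\frac{\psi(a,b)}{(ab)^s},\qquad L_\pm(s)=\sum_{j,n\geq1}\frac{\widehat\psi(j,\pm n)}{(jn)^s}.
$$
Apply Hurwitz's functional equation in each variable. Since $\widehat\psi$ is even, we get
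$$
L(1-s)=2\Gamma(s)^2\omega^{-s}\big(\cos(\pi s)L_+(s)+L_-(s)\big).
$$
In $Y(t)=\frac1{2\pi i}\int_{(2)}\Gamma(s)L(s)t^{-s}ds$, move the line to $\RE s=-\frac12$. The residues contribute a function $Y_0(t)=(c_1\log t+c_2)/t+c_3$. Replace $s$ by $1-s$ and use $\cot\pi s=e^{\pm\pi is}/\sin\pi s\mp i$. For either choice of sign we obtain
\begin{equation}\label{eq:Wigert}
Y(t)=Y_\pm(t)\mp\frac{2\pi i}t\sum_{j,n\geq1}\widehat\psi(j,n)e^{-\omega jn/t},
\end{equation}
where
$$
Y_\pm(t):=Y_0(t)-i\int_{(3/2)}\frac{\Gamma(s)\omega^{-s}}{\sin\pi s}\big(e^{\pm\pi is}L_+(s)+L_-(s)\big)t^{s-1}ds.
$$
By Stirling's formula, the integral is holomorphic for $-\frac{3\pi}2<\pm\arg t<\frac\pi2$ and is $O(|t|^{1/2})$ on closed subsectors.

By \eqref{eq:Wigert}, both $Y_+-H$ and $Y_--H$ are exponentially small on the positive axis. Each is holomorphic and polynomially bounded on a sector of opening greater than $\pi$ containing that axis. Hence $Y_+=H=Y_-$ near $0$. The series in \eqref{eq:Wigert} must then vanish, and $Y=Y_-$.

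Thus $Y$ extends to the half plane $\IM t\geq1$, where it is $O(|t|^{1/2})$ and has period $2\pi i$. As a function of $e^{-t}$ it is then entire, of at most logarithmic growth, and zero at the origin. So $Y=0$, and $H=0$.
\end{proof}

We also need the growth of the rank function at the cusps. This is essentially known; see \cite{Br}. We include a proof that covers roots of unity of all orders. Let $\|x\|$ be the distance from $x$ to $\Z$, and let $s(a,c)$ be the Dedekind sum.

\begin{lemma}\label{lem:cusp}
Let $\zeta=e(\alpha)\neq1$ be a root of unity, let $x=a/c$ be in lowest terms with $c>0$, and let $\xi=\|c\alpha\|$. As $t\to0^+$,
$$
t^{1/2}e^{t/24}\,\cR(\zeta;e(x)e^{-t})=\sum_{\mu>0}\beta_\mu(\zeta,x)\,e^{\pi^2\mu^2/6t}+O(1),
$$
where the sum is finite. It is empty if $\xi\geq\frac16$. If $\xi<\frac16$, the largest $\mu$ with $\beta_\mu(\zeta,x)\neq0$ is $(1-6\xi)/c$. If $\xi=0$ and $ad\equiv1\pmod c$, then
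\begin{equation}\label{eq:beta}
\beta_{1/c}(\zeta,x)=i\sqrt{2\pi/c}\;(-1)^{c\alpha}e^{\pi i(s(a,c)+3cd\alpha^2)}\frac{\sin\pi\alpha}{\sin\pi d\alpha}.
\end{equation}
\end{lemma}
\begin{proof}
Put $y=\IM\tau$ and $E(x)=2\int_0^xe^{-\pi z^2}dz$. Zwegers' completed Appell function $\widehat A_3$, recalled in \cite[Section 2.1]{CZ}, can be written by \eqref{eq:Rl} as
\begin{multline}\label{eq:Ahat}
\frac{\widehat A_3(u;\tau)}{\eta(\tau)}=\frac{q^{-1/24}w^{1/2}}{1-w}\cR(w;q)\\
-\frac12\sum_{h\in\Z}\chi_{12}(h)\left(\sgn h-E\left(\Big(h-\frac{6\IM u}y\Big)\sqrt{\frac y6}\right)\right)q^{-h^2/24}w^{h/2}.
\end{multline}
By \cite[Theorem 4]{Zw} it is odd in $u$, and for $j,n\in\Z$ and $\abcd\in\mathrm{SL}_2(\Z)$,
\begin{equation}\label{eq:Zw}
\begin{split}
\widehat A_3(u+n\tau+j;\tau)&=(-1)^{n+j}w^{3n}q^{3n^2/2}\widehat A_3(u;\tau),\\
\widehat A_3\left(\frac u{c\tau+d};\frac{a\tau+b}{c\tau+d}\right)&=(c\tau+d)e^{-\frac{3\pi icu^2}{c\tau+d}}\widehat A_3(u;\tau).
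\end{split}
\end{equation}

Suppose that $\IM u=\xi y$ with $0\leq\xi\leq\frac12$. Since $|\sgn x-E(x)|\leq e^{-\pi x^2}$, formula \eqref{eq:Ahat} gives
\begin{equation}\label{eq:Aest}
q^{-\frac{3\xi^2}2}\frac{\widehat A_3(u;\tau)}{\eta(\tau)}=q^{-\frac{3\xi^2}2-\frac1{24}}w^{\frac12}\left(\frac{\cR(w;q)}{1-w}-\mathbf 1_{\xi>1/6}\right)+O(1+y^{-1/2}).
\end{equation}
The factor before the bracket has modulus $|q|^{-(1-6\xi)^2/24}$. Fix $u-\xi\tau$ and let $y\to\infty$. The bracket is a power series in a rational power of $q$. If $\xi\leq\frac16$, its constant term is nonzero. If $\xi>\frac16$, it is $O(|q|^\xi)$. So \eqref{eq:Aest} is bounded for $\xi\geq\frac16$.

Now write $\tau=x+\frac{it}{2\pi}=\abcd\tau'$, where $\tau'=-\frac dc+\frac{2\pi i}{c^2t}$. By \eqref{eq:Zw},
$$
\widehat A_3(\alpha;\tau)=\frac{2\pi i}{ct}\,\varrho\,e\big(-\tfrac32\xi^2\tau'\big)\widehat A_3(\xi\tau'\pm d\alpha;\tau')
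$$
for a root of unity $\varrho$. If $\xi=0$, we may take the plus sign and $\varrho=(-1)^{c\alpha}e^{3\pi icd\alpha^2}$. Divide by $\eta(\tau)$, using
$$
\frac{e^{t/24}}{(q;q)_\infty}=e^{\pi is(a,c)}\sqrt{\frac{ct}{2\pi}}\,\frac1{\eta(\tau')},
$$
and apply \eqref{eq:Aest} on both sides. All the assertions follow.
\end{proof}

\subsection{The mock modular combinations}
\begin{theorem}\label{thm:sharp}
Let $C\colon\Z/m\Z\to\C$ be any function, and let $0\leq k<m'$ be integers. Then
\begin{equation}\label{eq:comb}
\sum_{n\geq0}\ \sum_{s\bmod m}C(s)\,NT(s,m,m'n+k)\,q^n
\end{equation}
belongs to $\sA$ if and only if $C(-s)=-C(s)$ for all $s$. In that case it is, up to a power of $q$, a sum of mock theta functions of weights $\frac12$ and $\frac32$.
\end{theorem}
\begin{proof}
Write $C(s)=\sum_{\zeta^m=1}C_\zeta\zeta^s$.

For odd $C$ the result is essentially in \cite{Mao24}. By \eqref{eq:conj}, the undissected series is $-\frac12\sum_{\zeta\neq1}C_\zeta\,\zeta\,\frac{\partial\cR}{\partial z}(\zeta;q)$. Consider $\widehat A_3/\eta$ and its derivative $\partial/\partial u$ at a point $u\in\Q\setminus\Z$. They have weights $r=\frac12$ and $r=\frac32$ by \eqref{eq:Zw}. By \eqref{eq:Ahat}, their nonholomorphic parts are constant multiples of
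$$
\sum_h\chi_{12}(h)\sgn(h)\,h^{r-\frac12}w^{h/2}q^{-h^2/24}\int_{h^2y/6}^\infty z^{-r}e^{-\pi z}dz,
$$
which have the form of the integral in \eqref{eq:mock}. Their holomorphic parts are therefore mock theta functions. These span $q^{-1/24}\cR(w;q)$ and $q^{-1/24}\frac{\partial\cR}{\partial z}(w;q)$, so the theorem holds for odd $C$.

It remains to obtain a contradiction when $C$ is even and nonzero and \eqref{eq:comb} lies in $\sA$. Replacing both $m$ and $m'$ by $mm'$, we may assume that $m'=m$. By Theorem \ref{thm:single},
\begin{equation}\label{eq:inA}
\sum_{b\bmod m}\sum_\zeta e(-bk/m)\,C_\zeta\cdot(\cE\cR+\Phi)\big(\zeta;e(b/m)q\big)\in\sA.
\end{equation}
At every cusp the functions $\cE$ and $\Phi$ occurring here are $O(t^{-2})$.

At the cusp $0$, the term with $\zeta=1$ and $b=0$ contains $1/(q;q)_\infty$. This equals $\sqrt{t/2\pi}\,e^{\pi^2/6t-t/24}$ up to an exponentially small relative error. By Lemma \ref{lem:cusp} and the transformation of $\eta$, every other term is $O(e^{\lambda_0/t})$ for some $\lambda_0<\pi^2/6$. Lemmas \ref{lem:tame} and \ref{lem:Lambert} give $C_1\cE(1;e^{-t})=0$. Hence $C_1=0$.

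Now fix $x\in\Q$ and $\mu>0$. Multiply \eqref{eq:inA} by $t^{1/2}e^{t/24}$ and insert Lemma \ref{lem:cusp}. The coefficient of $e^{\pi^2\mu^2/6t}$ is an even Lambert series, so it vanishes by Lemmas \ref{lem:tame} and \ref{lem:Lambert}. Taking its coefficient of $e^{-nt}$, we get
\begin{equation}\label{eq:rel}
\sum_\zeta C_\zeta\,\sigma_\zeta(n)\,\Omega_\zeta(n-k)=0\qquad\text{for all }n\geq1,
\end{equation}
where
$$
\sigma_\zeta(n):=\sum_{d\mid n}(\zeta^d+\zeta^{-d}),\qquad\Omega_\zeta(n):=\sum_{b\bmod m}e(bn/m)\,\beta_\mu(\zeta,x+b/m).
$$
Each factor in \eqref{eq:rel} is invariant under $\zeta\mapsto\zeta^{-1}$.

From now on we consider only those $\zeta=e(\alpha)$ with $C_\zeta\neq0$, and we take $x=1/c$ with $c\geq1$ prime to $m$. If $b/m$ has denominator $j$, then $x+b/m$ has denominator $cj$. By Lemma \ref{lem:cusp}, $\beta_\mu(\zeta,x+b/m)$ vanishes unless
\begin{equation}\label{eq:ineq}
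c\mu\leq\frac{1-6\|cj\alpha\|}{j},
\end{equation}
and it is nonzero when equality holds.

\smallskip
\emph{Case 1: some $\zeta$ has order at least $8$.} Let $\zeta_0=e(\alpha_0)$ have the largest order $\Delta$. Choose $c$ with $\|c\alpha_0\|=1/\Delta$, and choose $\mu$ with $c\mu=1-6/\Delta\geq\frac14$.

Let $\zeta$ have order other than $2,3,4,6$. If $\zeta^j=1$, the right side of \eqref{eq:ineq} is at most $\frac15$, so \eqref{eq:ineq} fails. Otherwise $\|cj\alpha\|\geq1/\Delta$, and \eqref{eq:ineq} forces $j=1$ and $\zeta=\zeta_0^{\pm1}$. Thus only $\zeta_0^{\pm1}$ and roots of orders $2,3,4,6$ contribute to \eqref{eq:rel}, and $\Omega_{\zeta_0}$ is a nonzero constant.

Let $p_1\neq p_2$ be primes with $p_1p_2\equiv1\pmod m$. For the orders $2,3,4,6$ we have $\sigma_\zeta(p_1p_2)=4\sigma_\zeta(1)$. Comparing \eqref{eq:rel} at $n=1$ and $n=p_1p_2$ shows that the same holds for $\zeta_0$. That is,
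$$
\cos2\pi p_1\alpha_0+\cos2\pi p_2\alpha_0=2\cos2\pi\alpha_0.
$$
By Dirichlet's theorem, $p_1$ can lie in any invertible class modulo $m$. Averaging over these classes shows that $\cos2\pi\alpha_0$ is rational, which is false for $\Delta\geq8$.

\smallskip
\emph{Case 2: every $\zeta$ has order at most $7$.} Let $\Delta\geq2$ be the least order, and take $c\mu=1/\Delta$. If $\zeta$ has order $\Delta'\leq7$, the right side of \eqref{eq:ineq} is at most $1/\Delta'$. Equality holds exactly when $j=\Delta'$, or when $\Delta'=7$, $j=1$ and $\|c\alpha\|=\frac17$. So only roots of order $\Delta$ contribute to \eqref{eq:rel}, and $\Omega_\zeta$ has period $\Delta$.

Suppose that $\Delta=4$ or $6$, and take $c=1$. Only $\zeta=e(1/\Delta)$ and its inverse occur. Since $\cR(\zeta;q)$ has real coefficients, \eqref{eq:beta} gives
$$
\Omega_\zeta(n)=2\sqrt{2\pi/\Delta}\,\sin\pi\Big(s(1,\Delta)+\frac{2n+3}\Delta\Big).
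$$
This never vanishes, because $s(1,4)=\frac18$ and $s(1,6)=\frac5{18}$. As $\sigma_{e(1/4)}(2)=-2$ and $\sigma_{e(1/6)}(1)=1$, this contradicts \eqref{eq:rel}.

Suppose finally that $\Delta$ is prime. For each class $n_0$ modulo $\Delta$, some linear combination of the $\sigma_\zeta(n)$ with $n\equiv n_0$ is a nonzero constant independent of $\zeta$. For $n_0=0$, take $\sigma_\zeta(\Delta^2)-\sigma_\zeta(\Delta)=2$. For $n_0\neq0$, take primes with $p_1\neq p_2$ and $p_1p_2\equiv p_3\equiv n_0\pmod\Delta$. The sum of $\sigma_\zeta(p_1p_2)-\sigma_\zeta(p_3)$ over the $\Delta-1$ classes of $p_1$ is then $-4$.

So \eqref{eq:rel} gives $\sum_\zeta C_\zeta\Omega_\zeta(n)=0$ for all $n$. By Fourier inversion,
\begin{equation}\label{eq:last}
\sum_\zeta C_\zeta\,\beta_\mu(\zeta,x+b/m)=0\qquad\text{for every }b.
\end{equation}
For $\Delta=2$ or $3$, take $c=1$ and $b/m=1/\Delta$. For $\Delta=7$, take $b=0$ and choose $c$ with $\|c\alpha\|=\frac17$ for one of our $\zeta$. In these cases exactly one pair $\zeta^{\pm1}$ contributes to \eqref{eq:last}, and its contribution is nonzero, which is impossible.

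For $\Delta=5$, take $c=1$ and $b/m=\frac15,\frac25$. With $\theta=\sin\frac{2\pi}5/\sin\frac\pi5>1$, equations \eqref{eq:beta} and \eqref{eq:last} give
$$
|C_{e(1/5)}|=|C_{e(2/5)}|\qquad\text{and}\qquad\theta^{-1}|C_{e(1/5)}|=\theta\,|C_{e(2/5)}|.
$$
Both coefficients therefore vanish, contrary to the choice of $\Delta$.
\end{proof}

In particular, neither $NT(s,m,n)$ nor its deviation from the average over $s$ has a generating function in $\sA$, on any progression. This also explains why the identities in \cite{JLX,Mao22,MX} contain $NT$ only through the differences $NT(s,m,n)-NT(m-s,m,n)$.

\section{Examples}\label{sec:ex}
Take $m=3$, $s=1$ and $k=0$, so that $m^*=9$ and $\kappa=-\frac1{72}$. The set $\cH(1,0)$ is empty, while $\cH(0,0)$ gives $h=1$, $v=\frac13$ and $\lambda=\frac16$. Theorem \ref{mainN} reads
\begin{multline*}
\sum_{n\geq0}\big(NT(1,3,3n)-NT(2,3,3n)\big)q^n=\frac{D(0,3,0)-D(1,3,0)}6\\
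+\frac1{2(q^3;q^3)_\infty}\sum_{n\in\Z}(-1)^nq^{\frac{3n(3n+1)}2}\frac{1+17q^{9n+1}}{(1-q^{9n+1})^2}+N_3(1,0).
\end{multline*}
Formula \eqref{eq:T} gives $q^{-\kappa}\cT(0,0)=-\frac{11}{12}-\frac{45}4q+\cdots$, and \eqref{eq:Tl} gives
$$
q^{-\kappa}\cT(1,0)=-\frac{(q;q)_\infty^3}{4q(q^3;q^3)_\infty^9}\sum_{n\geq0}p(3n)q^n\sum_{\nu,r\geq1}\Big(\frac\nu3\Big)r^4q^{\nu r}=-\frac14-\frac{15}4q+\cdots.
$$
Modulo $q^2$, the three terms on the right of the identity are $\frac16$, $\frac12+\frac{19}2q$ and $-\frac23-\frac{15}2q$. Their sum is $2q$, in agreement with $NT(1,3,3)=3$ and $NT(2,3,3)=1$.

For $m=5$, $s=1$ and $k=4$, both sets $\cH$ are empty. Formula \eqref{eq:Tl} gives
$$
q^{-\kappa}\cT(0,4)=-\tfrac{61}{12}-\tfrac{111}2q+\cdots,\qquad q^{-\kappa}\cT(1,4)=-\tfrac{49}{12}-\tfrac{109}2q+\cdots.
$$
Hence $N_5(1,4)=-1-q+\cdots$, which agrees with Mao's product $-(q^5;q^5)_\infty^4/(q;q)_\infty$ from \cite{Mao22}. Likewise $q^{-\kappa}T_1(0,4)=-3+\cdots$ and $q^{-\kappa}T_1(1,4)=-7+\cdots$. So $M_5(1,4)=4+\cdots$, as in \cite[Appendix A]{CZ}.

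\end{document}
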